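# Choosing roots of polynomials slowly

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a curve of polynomials of degree $n$ with bounded real roots, the sum of the speeds of all roots is at most an absolute constant times $\|\partial_t^nP\|_\infty^{1/n}$. For the $\ell^p$-norm of the speeds, $p>1$, the best constant tends to $2$ as $n\to\infty$. A dimension-free bound for eigenvalues of non-normal matrices is derived.

**Table of contents**

1. Introduction
2. Choosing roots of quadratic polynomials slowly
3. Making Taylor polynomials hyperbolic
4. The case of polynomial coefficients
5. Choosing roots slowly in every degree
6. Finding the best constant
7. Choosing eigenvalues of matrices slowly

## 1. Introduction

Suppose that for each $t\in\mathbb R$ the polynomial
$$P(t)(x)=x^n-a_1(t)x^{n-1}+\dots+(-1)^na_n(t)$$
has all its roots in $[-R,R]$. If the coefficients are $C^n$, then by a theorem of Alekseevsky, Kriegl, Losik and Michor [1, 4.3] the roots can be arranged as differentiable functions $x_1,\dots,x_n$. These are even $C^1$, see [4], [10]. How large can their derivatives be? Bronshtein's theorem [3] bounds them locally. But in all versions known to us, the most precise being that of Parusiński and Rainer [10], the bound contains an unspecified constant depending on $n$.

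We remove this dependence. If $|\partial_t^nP(t)(x)|\le M$ for all $t$ and all $x\in[-R,R]$, then every differentiable choice of the roots satisfies
$$|x_1'(t)|+\dots+|x_n'(t)|\le153\,M^{1/n},\tag{1}$$
see 5.2. This is optimal up to an absolute factor in every degree, even for a single root. If the sum is replaced by the $\ell^p$-norm, $1<p\le\infty$, the best constant tends to $2$, see 6.1. In particular
$$|x_i'(t)|\le\Bigl(2+O\bigl(\sqrt{(\log n)/n}\,\bigr)\Bigr)M^{1/n},$$
and $2$ cannot be lowered. For $p<1$ no constant independent of $n$ exists.

For $n=2$ the best constant in (1) is exactly $2$, so one might expect (1) to hold with the constant $2$ in all degrees. This is false: for large $n$ at least $1+4/\pi-o(1)$ is needed. We do not determine the exact constants for fixed $n\ge3$, nor the limit for $p=1$.

We also treat bounded parameter intervals, Hölder coefficients, and real matrices with real spectrum.

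## 2. Choosing roots of quadratic polynomials slowly

**2.1. Notation.** A monic polynomial $f$ of degree $n$ is *hyperbolic* if its roots are real. Then $\lambda(f)\in\mathbb R^n$ lists them increasingly. For a curve $P$ we write $\lambda(t)=\lambda(P(t))$.

A *symmetric norm* on $\mathbb R^n$ is a norm $N$ which is invariant under permutations and sign changes, with $N(1,0,\dots,0)=1$. It is monotone in the moduli of the coordinates, and $N(\mathbf 1)\le n$ for $\mathbf 1=(1,\dots,1)$. Rearranging two vectors increasingly does not increase their $N$-distance [2]. The *speed* of the roots is
$$v_N(t_0):=\limsup_{t\to t_0}\frac{N(\lambda(t)-\lambda(t_0))}{|t-t_0|}.$$
For the $\ell^p$-norm $|\cdot|_p$ we write $v_p$.

If $v_N\le L$ at every point of an interval, then $\lambda$ is $L$-Lipschitz there. If $x=(x_1,\dots,x_n)$ is a differentiable choice of the roots, then $N(x'(t_0))\le v_N(t_0)$. Indeed, one fixed permutation orders $x(t_k)$ along some sequence $t_k\to t_0$, and by continuity it orders $x(t_0)$.

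For given $R>0$ put $\|E\|:=\max_{-R\le x\le R}|E(x)|$. A curve $P$ *has the bounds* $(R,M)$, where $M>0$, if its roots lie in $[-R,R]$, its coefficients are $C^{n-1,1}$, and $\|\partial_t^nP(t)\|\le M$ for almost all $t$. Let $C_{n,p}$ be the least constant such that
$$v_p(t)\le C_{n,p}M^{1/n}$$
for all such curves defined on $\mathbb R$. Passing to $R^{-n}P(ct)(Rx)$ multiplies both sides by $c/R$. So we may prescribe the values of $R$ and $M$.

**2.2. Proposition. The case $n=2$.** *We have*
$$C_{2,p}=\Bigl|\bigl(1+\tfrac1{\sqrt2},\,1-\tfrac1{\sqrt2}\bigr)\Bigr|_p,$$
*in particular $C_{2,1}=2$.*

*Proof.* Let $R=M=1$. The functions $u_\pm(t)=P(t)(\pm1)=(1\mp\lambda_1)(1\mp\lambda_2)$ are nonnegative, and $\sqrt{u_\pm}\le1\mp a_1/2$. Since $2a_1=u_--u_+$, Lemma 2.3 below gives
$$|a_1'|\le\tfrac1{\sqrt2}\bigl(\sqrt{u_+}+\sqrt{u_-}\bigr)\le\sqrt2.$$
The discriminant $\Delta=a_1^2-4a_2\ge0$ satisfies
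$$\Delta''=2(a_1')^2-4\,(\partial_t^2P)(t)(a_1/2)\le8.$$
So $\lambda_2-\lambda_1=\sqrt\Delta$ is $2$-Lipschitz. All difference quotients $w$ of $\lambda$ therefore lie in the rectangle $|w_1+w_2|\le\sqrt2$, $|w_1-w_2|\le2$, whose corners have the stated norm.

Conversely, let $0<c<\sqrt2$ and let $\eta>0$ be small. Let $f$ be the odd $C^{1,1}$-function which equals $ct$ on $[0,\eta]$, has $f''=-1$ on $[\eta,\eta+c]$, and is constant afterwards. Then $|f|\le1$. Let $h$ be the even $C^{1,1}$-function with $h(0)=0$ whose second derivative equals $1,-1,1,0$ on the successive intervals with endpoints $0,\eta/4,3\eta/4,\eta,\infty$. Then $h\ge0$, and $h=0$ outside $[-\eta,\eta]$.

The curve $x^2-f(t)x-h(t)$ has the bounds $(1,1)$. Near $t=0$ its roots are $\frac t2\bigl(c\pm\sqrt{c^2+2}\bigr)$. Now let $c\to\sqrt2$. ∎

**2.3. Lemma** (Glaeser [5], compare [1, 2.2]). *If $f\ge0$ is $C^{1,1}$ on $\mathbb R$ and $f''\le b$, where $b>0$, then $(f')^2\le2bf$, and $\sqrt f$ is $\sqrt{b/2}$-Lipschitz.*

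*Proof.* The quadratic $f(t)+f'(t)h+bh^2/2\ge f(t+h)$ is nonnegative for all $h$. This gives the inequality. Apply it to $f+\varepsilon$ and let $\varepsilon\to0$ for the second assertion. ∎

## 3. Making Taylor polynomials hyperbolic

A Taylor polynomial of a curve of hyperbolic polynomials need not be hyperbolic. This can be repaired by first separating the roots. Such separation is due to Nuij [9]. The idea of combining it with Taylor expansion and complex parameters comes from Wakabayashi's proof [15] of Bronshtein's theorem. We separate the roots by a convolution with a Chebyshev polynomial, which loses only a factor $4^n$.

**3.1. Preliminaries.** A polynomial $f$ of degree at most $n$ has a unique *polarization* $\hat f(z_1,\dots,z_n)$: it is symmetric, affine in each variable, and $\hat f(z,\dots,z)=f(z)$. For $g(x)=\prod_{j=1}^n(x-\xi_j)$ put
$$(f\boxplus g)(x):=\hat f(x-\xi_1,\dots,x-\xi_n).$$
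This is the convolution of Walsh [16], see also [7]. It is linear in $f$ and fixes constants. For $f(x)=\prod_{j=1}^n(x-\alpha_j)$ we have
$$(f\boxplus g)(x)=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\prod_{j=1}^n(x-\alpha_j-\xi_{\pi(j)}).\tag{1}$$
So $\boxplus$ is commutative on monic polynomials of degree $n$, and for these $f\boxplus(g-c)=f\boxplus g-c$ for every constant $c$.

Let $T_n$ be the Chebyshev polynomial. For $s\in\mathbb C$ put
$$g_s(x):=\prod_{j=1}^n\Bigl(x-2s\cos\frac{(2j-1)\pi}{2n}\Bigr)=2s^nT_n\Bigl(\frac x{2s}\Bigr),\qquad H_sf:=f\boxplus g_s.$$
Then $H_0f=f$, and $H_sf$ is an even polynomial in $s$ of degree at most $n$.

Let $G(z)=\log|z+\sqrt{z^2-1}|\ge0$ be the Green function of $[-1,1]$. It is continuous and subharmonic on $\mathbb C$, vanishes on $[-1,1]$, and is harmonic elsewhere. Moreover $G(z)=\log|z|+O(1)$ at infinity, and
$$\cosh G(z)=\frac{|z-1|+|z+1|}2,\qquad\sinh G(z)\ge|\operatorname{Im}z|,\qquad e^{G(z)}\le1+2|z|.\tag{2}$$

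**3.2. Results.** We use three classical theorems.

(1) (Grace–Walsh–Szegő, see [11, 3.4].) *If $\deg f\le n$ and $z_1,\dots,z_n$ lie in an open or closed disc or half plane $D$, then $\hat f(z_1,\dots,z_n)=f(z)$ for some $z\in D$.* In particular, for all complex $s$ and $x$ we have $(H_sf)(x)=f(z)$ for some $z$ with $|z-x|\le2|s|$.

(2) (Bernstein, see [12, 5.5].) *If $\deg E\le d$, then $|E(z)|\le\|E\|\,e^{dG(z/R)}$ for all $z\in\mathbb C$.*

(3) (Rellich [13], see [1, 5.1].) *A real analytic curve of hyperbolic polynomials on an open interval has a real analytic choice of its roots.*

**3.3. Lemma.** *Let $f$ and $g$ be hyperbolic, with the roots $\xi_j$ of $g$ in $[-\rho,\rho]$. Then $f\boxplus g$ is hyperbolic, and $|\lambda(f\boxplus g)-\lambda(f)|_\infty\le\rho$.*

This is essentially due to Walsh; we include a proof.

*Proof.* Put $F(u)(x)=\hat f(x-u\xi_1,\dots,x-u\xi_n)$. If $|\operatorname{Im}x|>\rho|\operatorname{Im}u|$, all arguments lie strictly on one side of the real axis, so $F(u)(x)\ne0$ by 3.2.(1). Thus $F(u)$ is hyperbolic for real $u$. Its analytic roots satisfy $|\operatorname{Im}y_j(u+i\varepsilon)|\le\rho\varepsilon$ for small $\varepsilon>0$, whence $|y_j'(u)|\le\rho$. Finally $F(0)=f$ and $F(1)=f\boxplus g$. ∎

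**3.4. Stability lemma.** *Let $f$ be hyperbolic with roots in $[-R,R]$, and let $0\le s\le R/4$. Let $E$ be a real polynomial of degree less than $n$ with $\|E\|\le(s/4)^n$. Then $H_s(f+E)$ is hyperbolic, and*
$$|\lambda(H_s(f+E))-\lambda(f)|_\infty\le2s.$$

*Proof.* We may assume $s>0$. For real $c$ with $|c|\le2s^n$, all roots of $g_s-c$ lie in $[-2s,2s]$. By 3.3 the polynomial $H_sf-c=f\boxplus(g_s-c)$ is hyperbolic, and its $j$-th root $y_j(c)$ is within $2s$ of $\lambda_j(f)$.

For $|c|<2s^n$ these roots are simple, because a multiple root would produce non-real roots after a small change of $c$ in a suitable direction. Each $y_j$ is continuous and satisfies $(H_sf)(y_j(c))=c$. Hence the intervals $I_j=y_j([-s^n,s^n])$ are disjoint and increasingly ordered, and $H_sf$ takes the values $s^n$ and $-s^n$ at the two ends of each.

Let $x\in I_j$. By 3.2.(1) we have $(H_sE)(x)=E(z)$ for some $z$ within $4s\le R$ of $[-R,R]$. By 3.1.(2) we get $\cosh G(z/R)\le2$, so $e^{G(z/R)}<4$. Now 3.2.(2) gives $|(H_sE)(x)|<s^n$. Thus the real monic polynomial $H_sf+H_sE$ changes sign on each of the $n$ intervals $I_j$. ∎

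**3.5.** By a *polynomial curve* we mean a monic polynomial of degree $n$ in $x$ whose coefficients are polynomials in $t$.

**Proposition.** *Let $P(t)$, $|t|\le\delta$, be hyperbolic polynomials with roots in $[-R,R]$. Let $S$ be a real polynomial curve, and let $a,\nu\ge0$ satisfy*
$$\|P(t)-S(t)\|\le(a^2+\nu^2t^2)^{n/2}\quad(|t|\le\delta),\qquad a^2+\nu^2\delta^2\le(R/16)^2.\tag{1}$$
*Put $Q(t):=H_{s(t)}S(t)$, where $s(t)^2=16(a^2+\nu^2t^2)$. Then $Q$ is a polynomial curve with $\deg_tQ\le n+\deg_tS$. For real $|t|\le\delta$ it is hyperbolic, and*
$$|\lambda(Q(t))-\lambda(P(t))|_\infty\le8\sqrt{a^2+\nu^2t^2}\le R/2.\tag{2}$$
*If $a=0$ and $y$ is an analytic choice of the roots of $Q$, then the speed of the roots of $P$ satisfies*
$$v_N(0)\le N(y'(0))+8\nu N(\mathbf 1).\tag{3}$$

*Proof.* The first assertion holds because $H_s$ is even in $s$ and of degree at most $n$. For hyperbolicity and (2), apply 3.4 with $f=P(t)$ and $E=S(t)-P(t)$. If $a=0$, then $Q(0)=P(0)$, so
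$$N(\lambda(t)-\lambda(0))\le N(y(t)-y(0))+8\nu|t|N(\mathbf 1).\qquad∎$$

## 4. The case of polynomial coefficients

In this section $Q$ is a polynomial curve, and $z(\tau)=(z_1(\tau),\dots,z_n(\tau))$ lists the roots of $Q(\tau)$, $\tau\in\mathbb C$, in any order. Functions are applied to vectors coordinatewise.

**4.1. Lemma.** *If $\varphi\ge0$ is continuous and subharmonic on $\mathbb C$, then so is $\tau\mapsto N(\varphi(z(\tau)))$, for each symmetric norm $N$.*

This is a variant of Vesentini's theorem on the spectral radius, see [12, 6.4].

*Proof.* The function is continuous, since the unordered roots are. Off a finite set the roots are locally holomorphic. There it is subharmonic, since $N$ is convex and monotone on the positive orthant. Finite sets are removable for continuous subharmonic functions. ∎

**4.2. Proposition.** *Suppose that the roots of $Q(t)$ lie in $[-\rho,\rho]$ for real $|t|\le\delta$, and let $y$ be an analytic choice of them on $(-\delta,\delta)$. Let $D=\{|\tau|\le\delta,\ \operatorname{Im}\tau\ge0\}$ and $b,K\ge0$.*

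(1) *If $\deg_tQ\le d$, then $|y'(t)|_1\le d\rho/\sqrt{\delta^2-t^2}$.*

(2) *If $N(G(z(\tau)/\rho))\le b\operatorname{Im}\tau+K$ on $D$, then $N(y'(0))\le\rho\bigl(b+\frac{4K}{\pi\delta}\bigr)$.*

(3) *If $N(\operatorname{Im}z(\tau))\le b\operatorname{Im}\tau+K$ on $D$, then $N(y'(0))\le b+\frac{4K}{\pi\delta}$.*

*Proof.* The function $u(\tau)=N(G(z(\tau)/\rho))$ is subharmonic and vanishes on $[-\delta,\delta]$. Since $\operatorname{Im}y(t+i\varepsilon)=\varepsilon y'(t)+o(\varepsilon)$, formula 3.1.(2) gives
$$N(y'(t))\le\rho\,\liminf_{\varepsilon\searrow0}\frac{u(t+i\varepsilon)}\varepsilon.\tag{4}$$

For (1) take $N=|\cdot|_1$. By Jensen's formula, $\sum_j\log^+|z_j(\tau)|$ is the mean of $\log|Q(\tau)(z)|$ over $|z|=1$. Hence $u(\tau)\le d\log|\tau|+O(1)$ at infinity. The function $u(\tau)-dG(\tau/\delta)$ is thus bounded above, subharmonic off $[-\delta,\delta]$, and zero on this segment. By the maximum principle it is nonpositive. The normal derivative of $G(\tau/\delta)$ at $t$ is $(\delta^2-t^2)^{-1/2}$, so (4) gives (1).

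For (2) consider the harmonic function
$$\omega(\tau)=\frac2\pi\arg\frac{\delta+\tau}{\delta-\tau}.$$
It equals $0$ on the diameter of $D$ and $1$ on the arc. By the maximum principle $u\le b\operatorname{Im}\tau+K\omega$. Now use $\omega(i\varepsilon)=\frac4\pi\arctan(\varepsilon/\delta)$ and (4). The same argument for $u=N(|\operatorname{Im}z|)$ proves (3). ∎

For $n=1$, part (1) is Bernstein's inequality, with its usual potential theoretic proof.

## 5. Choosing roots slowly in every degree

We begin with an estimate at one point, which assumes no regularity of the curve.

**5.1. Proposition.** *In the situation of 3.5 let $\deg_tS\le n$. Then for $|t|<\delta$*
$$\frac1n|\lambda(t)-\lambda(0)|_1\le16a+8\nu|t|+3R\arcsin\frac{|t|}\delta.$$

*Proof.* Apply 4.2.(1) to $Q$, with $d=2n$ and $\rho=3R/2$. Integration gives $|y(t)-y(0)|_1\le3nR\arcsin(|t|/\delta)$. Then use 3.5.(2) at $t$ and at $0$. ∎

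**5.2. Theorem.** *Let $P$ be a curve with the bounds $(R,M)$ on an open interval $I$, and let $d(t)\in(0,\infty]$ be the distance from $t$ to $\mathbb R\setminus I$. Then for all $t\in I$*
$$v_1(t)\le153\,M^{1/n}+\frac{3nR}{d(t)}.$$
*In particular $C_{n,p}\le153$ for all $n$ and all $p\ge1$.*

*If the coefficients are $C^n$, then the roots have a $C^1$ choice $x_1,\dots,x_n$, and for every such choice $\sum_j|x_j'(t)|$ obeys the same bound.*

*Proof.* We may consider the point $0\in I$. Let $S$ be the Taylor polynomial of $P$ of order $n-1$ at $0$, and put $\nu=(M/n!)^{1/n}$. Then $\|P(t)-S(t)\|\le(\nu|t|)^n$. So 3.5.(1) holds with $a=0$ for every $\delta<\min\{d(0),R/(16\nu)\}$. By 5.1,
$$\frac1nv_1(0)\le8\nu+3\max\Bigl\{16\nu,\frac R{d(0)}\Bigr\}\le56\nu+\frac{3R}{d(0)}.$$
Since $n!\ge(n/e)^n$, we have $56n\nu\le56e\,M^{1/n}\le153\,M^{1/n}$.

The existence of a $C^1$ choice is the theorem of Colombini, Orrù and Pernazza [4]. The bound for it follows from 2.1. ∎

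**5.3. Corollary.** *Let $P(t)$, $|t|\le\delta$, be hyperbolic with $C^{n-1,1}$ coefficients such that*
$$|a_k^{(j)}|\le j!\,\rho^k\delta^{-j}\qquad(0\le j\le n,\ 1\le k\le n).$$
*Then $v_\infty(0)\le100\rho/\delta$.*

*Proof.* By scaling let $\rho=\delta=1$. The roots lie in $[-2,2]$ by Cauchy's bound. For $R=2$ the Taylor polynomial $S$ of order $n-1$ satisfies $\|P(t)-S(t)\|\le(2|t|)^n$. So 3.5 applies on $|t|\le1/16$, with $a=0$ and $\nu=2$.

For complex $|\tau|\le1/16$ the coefficients of $S(\tau)$ have modulus at most $16/15$, so its roots have modulus at most $3$. By 3.2.(1) those of $Q(\tau)$ have modulus at most $4$. Now 4.2.(3) with $b=0$, $K=4$, and 3.5.(3) give $v_\infty(0)\le256/\pi+16<100$. ∎

**5.4. Corollary.** *Let $P(t)$, $t\in\mathbb R$, be hyperbolic with roots in $[-R,R]$ and with $C^r$ coefficients, $0\le r<n$. Suppose that*
$$\|\partial_t^rP(t)-\partial_t^rP(u)\|\le M|t-u|^\gamma$$
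*for all $t,u$, where $M>0$ and $0<\gamma\le1$. Then*
$$\frac1n|\lambda(t)-\lambda(u)|_1\le175\Bigl(\frac{M|t-u|^{r+\gamma}}{r!}\Bigr)^{1/n}.$$

*Proof.* We compare the parameters $0$ and $h>0$. Put $a=(Mh^{r+\gamma}/r!)^{1/n}$ and $\nu=a/h$. If $a\ge R/32$, the trivial bound $2R$ suffices. Otherwise let $\delta=R/(32\nu)>h$. The Taylor polynomial $S$ of order $r$ satisfies
$$\|P(t)-S(t)\|\le a^n(|t|/h)^{r+\gamma}\le(a^2+\nu^2t^2)^{n/2}.$$
So 5.1 applies. Since $\arcsin w\le\pi w/2$ on $[0,1]$, it gives the bound $(24+48\pi)a\le175a$. ∎

**5.5. Remarks.** The factor $n$ in the boundary term of 5.2 is necessary. For odd $m$ with $n-2\le m<n$, the curve $x^{n-1}(x-T_m(t))$ on $(-1,1)$ has the bounds $(1,M)$ for every $M>0$, and one root has speed $m$ at $0$.

For intervals $I_0\Subset I_1$, Theorem 2.1 of [10] bounds the Lipschitz constant of each continuous root on $I_0$ by
$$C(n,I_0,I_1)\max_k\|a_k\|_{C^{n-1,1}(\overline I_1)}^{1/k}.$$
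The constant comes from an induction on the degree and a compactness argument. Métivier [8] gives another inductive proof. By 5.3 this constant can be taken independent of $n$.

The Hölder exponent in 5.4 is known, see Wakabayashi [15] and Tarama [14]; the absolute constant is what 5.4 adds. If all multiplicities are at most $r<n$, then $C^{r-1,1}$ coefficients already give Lipschitz roots [3], [10]. We make no claim about the constants in that refinement.

## 6. Finding the best constant

Let $N_k(w)$ be the sum of the $k$ largest of the numbers $|w_j|$. This is a symmetric norm. The letter $C$ denotes absolute constants.

**6.1. Theorem.** *Let $n\ge2$ and $1\le k\le n$. Every curve on $\mathbb R$ with the bounds $(R,M)$ satisfies*
$$v_{N_k}(t)\le\Bigl(2+C\sqrt{\frac{k\log n}n}\Bigr)M^{1/n}.\tag{1}$$
*Moreover*
$$\lim_{n\to\infty}C_{n,p}=2\qquad\text{for }1<p\le\infty.$$

*Proof.* Put $\varepsilon=\sqrt{(k\log n)/n}$. If $\varepsilon>1/32$, then (1) follows from 5.2. So let $\varepsilon\le1/32$. We normalize $R=1$ and $M=2^{-n}$, and have to show that $v_{N_k}(0)\le1+C\varepsilon$.

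Let $S$ be the Taylor polynomial of order $n-1$ at $0$. Then 3.5 applies with $a=0$, $\nu=2/n$ and $\delta=\varepsilon n$. For real $|t|\le\delta$, the roots of $Q(t)=H_{4\nu t}S(t)$ lie in $[-\rho,\rho]$, where $\rho=1+16\varepsilon$.

Next we estimate $Q(\tau)$ for complex $|\tau|\le\delta$ with $\eta:=\operatorname{Im}\tau\ge0$. Fix $z\in\mathbb C$ with $|z|\ge n$ and put $f(t)=z^{-n}P(t)(z)$. Then $|f|\le(1+1/n)^n\le e$. By 3.2.(2) and 3.1.(2),
$$|f^{(n)}|\le2^{-n}(1+2|z|)^n|z|^{-n}\le e.$$
Lemma 6.2 below therefore gives
$$|S(\tau)(z)|\le2e^{1+\eta}|z|^n\qquad(|z|\ge n).$$
Since $2|4\nu\tau|\le1/2$, it follows from 3.2.(1) that
$$|Q(\tau)(z)|\le2e^{1+\eta}(n+\tfrac32)^n\le9e^\eta(n+1)^n\qquad(|z|=n+1).$$
By Jensen's formula on this circle, the roots of $Q(\tau)$ satisfy
$$\sum_j\log^+\frac{|z_j(\tau)|}{n+1}\le\eta+\log9.$$

By 3.1.(2) we have $G(w/\rho)\le\log(2n+3)+\log^+\frac{|w|}{n+1}$ for all $w\in\mathbb C$. Summing over $k$ roots gives
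$$N_k(G(z(\tau)/\rho))\le\eta+K,\qquad K:=\log9+k\log(2n+3)\le C\varepsilon\delta.$$
Now 4.2.(2) and 3.5.(3) yield
$$v_{N_k}(0)\le(1+16\varepsilon)(1+C\varepsilon)+16k/n\le1+C\varepsilon.$$
This proves (1).

If the $k$ entries of largest modulus of a vector $w$ are removed, the others have modulus at most $|w|_1/k$. Hence $|w|_p\le N_k(w)+k^{1/p-1}|w|_1$. By (1) and 5.2,
$$\limsup_{n\to\infty}C_{n,p}\le2+153\,k^{1/p-1}$$
for every $k$. For $p>1$ let $k\to\infty$. The matching lower bound is 6.3.(1). ∎

**6.2. Lemma.** *Let $f$ be a $C^{n-1,1}$-curve on $\mathbb R$ in a finite dimensional complex normed space, with $\|f\|\le1$ and $\|f^{(n)}\|\le1$. Let $f_u$ be its Taylor polynomial of order $n-1$ at $u$. Then*
$$\|f_0(\tau)\|\le2e^{|\operatorname{Im}\tau|}\qquad(\tau\in\mathbb C,\ |\tau|\le n/8).$$

*Proof.* Kolmogorov's inequality [6] for real functions on $\mathbb R$ gives
$$\|g^{(j)}\|_\infty\le\frac\pi2\|g\|_\infty^{1-j/n}\|g^{(n)}\|_\infty^{j/n}.$$
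Composing $f$ with real linear functionals, we get $\|f^{(j)}\|\le\pi/2$ for $j\le n$. So for $\tau=t+i\eta$ we have $\|f_t(\tau)\|\le\frac\pi2e^{|\eta|}$.

For almost all $u$ we have $\partial_uf_u(\tau)=f^{(n)}(u)(\tau-u)^{n-1}/(n-1)!$. Integrating from $0$ to $t$ gives
$$\|f_0(\tau)-f_t(\tau)\|\le\frac{|\tau|^n}{(n-1)!}\le n\Bigl(\frac e8\Bigr)^n<2-\frac\pi2.\qquad∎$$

**6.3. Examples.** Both examples have $R=1$ and real analytic roots.

(1) For $n\ge2$ let
$$P(t)(x)=2^{2-n}T_{n-1}(x)\,(x-\sin t).$$
We may take $M=2^{2-n}$, and one root has speed $1$ at $t=0$. So $C_{n,p}\ge2^{1-2/n}$ for all $p$.

(2) The conclusion $C_{n,p}\to2$ fails for $p=1$. For $n\ge3$ let
$$P(t)(x)=(x-\sin t)\cdot2n^{1-n}\Bigl(T_{n-1}\bigl(\tfrac{nx}2\bigr)-\sin nt\Bigr).$$
Its roots are $\sin t$ and
$$\frac2n\cos\theta_j(t),\qquad\theta_j(t)=\frac{\pi/2-nt+2\pi j}{n-1},\quad1\le j\le n-1.$$
The sum of their speeds at $t=0$ is
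$$1+\frac2{n-1}\sum_j|\sin\theta_j(0)|\longrightarrow1+\frac4\pi.$$

The monic polynomial $2n^{1-n}T_{n-1}(nx/2)$ is a product of factors $x$ and $x^2-\xi^2$ with $0<\xi<1$, so its modulus is at most $1$ on $[-1,1]$. By Leibniz' rule,
$$\|\partial_t^nP(t)\|\le1+4n^{1-n}(n+1)^n\le1+4en=:M,$$
and $M^{1/n}\to1$. Therefore
$$\liminf_{n\to\infty}C_{n,1}\ge1+\frac4\pi>2.$$

For $0<p<1$ the sum $\sum_j|x_j'(0)|^p$ in this example grows like $n^{1-p}$. So a bound independent of the degree exists exactly for $p\ge1$.

## 7. Choosing eigenvalues of matrices slowly

For a symmetric norm $N$ and a complex $n\times n$ matrix $A$, let $N(A)$ be $N$ of the vector of singular values. Up to scaling, these are all the unitarily invariant norms.

**7.1. Result** (Weyl, Lidskii, see [2]). *The vector $z$ of eigenvalues of any matrix $A$ satisfies $N(|z|)\le N(A)$. For Hermitian $A$ and $B$, the increasingly ordered eigenvalues have $N$-distance at most $N(A-B)$.*

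The second assertion has no analogue for general matrices with real spectrum: the Lipschitz curve $\begin{pmatrix}0&1\\|t|&0\end{pmatrix}$ has the eigenvalues $\pm|t|^{1/2}$. But the estimate obtained by combining it with Kolmogorov's inequality remains true.

**7.2. Theorem.** *Let $A(t)$, $t\in\mathbb R$, be a $C^{n-1,1}$-curve of real $n\times n$ matrices with real eigenvalues. Suppose that $N(A(t))\le K_0$ and $N(A^{(n)}(t))\le K_n$, where $K_0,K_n>0$. Then the speed of the eigenvalues satisfies*
$$v_N(t)\le600\,K_0^{1-1/n}K_n^{1/n}.$$
*For the operator norm the constant may be replaced by $1+Cn^{-1/2}$, but by no number less than $1$.*

*Proof.* By scaling let $K_0=K_n=1$; we consider $t=0$. Let $B$ be the Taylor polynomial of $A$ of order $n-1$ at $0$. By 6.2 we have $N(B(\tau))\le2e^{|\operatorname{Im}\tau|}$ for $|\tau|\le n/8$. Put
$$P(t)(x)=\det(x-A(t)),\qquad S(t)(x)=\det(x-B(t)),\qquad R=1.$$
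For real $|x|\le1$ and $|t|\le n/8$, the matrices $x-A(t)$ and $x-B(t)$ have operator norm at most $3$, and their difference has norm at most $|t|^n/n!$. Exchanging the columns one at a time and using Hadamard's inequality, we get
$$\|P(t)-S(t)\|\le n3^{n-1}\frac{|t|^n}{n!}\le\Bigl(\frac{10|t|}n\Bigr)^n.$$
Here we used $n\le3(6/5)^n$. So 3.5 applies with $a=0$, $\nu=10/n$ and any $\delta\le n/160$. Let $z(\tau)$ be the roots of $Q(\tau)=H_{4\nu\tau}S(\tau)$.

Take $\delta=1/160$. Since $8\nu N(\mathbf 1)\le80$, Lemma 7.3 below and 7.1 give
$$N(\operatorname{Im}z(\tau))\le2e^\delta+80\operatorname{Im}\tau$$
on the half disc $D$. By 4.2.(3) and 3.5.(3),
$$v_N(0)\le80+\frac{8e^\delta}{\pi\delta}+80<600.$$

For the operator norm take $\delta=\sqrt n/160$. For real $|t|\le\delta$, the roots of $Q(t)$ lie in $[-\rho,\rho]$ with $\rho=1+\frac1{2\sqrt n}$. On $D$ we have $|z_j(\tau)|\le2e^{\operatorname{Im}\tau}+\frac12$ by 3.2.(1), so $G(z_j(\tau)/\rho)\le\operatorname{Im}\tau+\log6$. By 4.2.(2) and 3.5.(3),
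$$v_\infty(0)\le\rho\Bigl(1+\frac{4\log6}{\pi\delta}\Bigr)+\frac{80}n\le1+Cn^{-1/2}.$$
The curve $A(t)=(\sin t)\,\mathbb I$ shows that the constant is at least $1$. ∎

**7.3. Lemma.** *Let $f(x)=\prod_{j=1}^n(x-\alpha_j)$ with $\alpha_j\in\mathbb C$, let $s\in\mathbb C$, and let $z$ be the vector of roots of $H_sf$. Then*
$$N(\operatorname{Im}z)\le N(\operatorname{Im}\alpha)+2|\operatorname{Im}s|\,N(\mathbf 1).$$

*Proof.* Write $\alpha=\beta+i\gamma$ and $s=s_0+is_1$. Let $z(\zeta)$ be the roots of the polynomial curve
$$\zeta\mapsto H_{s_0+\zeta s_1}\prod_j(x-\beta_j-\zeta\gamma_j).$$
The function $u(\zeta)=N(\operatorname{Im}z(\zeta))$ is subharmonic by 4.1, and it vanishes on $\mathbb R$ by 3.3.

Formula 3.1.(1) is homogeneous. So, as $\zeta\to\infty$, the unordered tuple $z(\zeta)/\zeta$ tends to the vector $w$ of roots of $H_{s_1}\prod_j(x-\gamma_j)$. By 3.3 these are real, and
$$N(w)\le N(\gamma)+2|s_1|N(\mathbf 1).$$
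Thus $u(\zeta)-N(w)\operatorname{Im}\zeta$ is $o(|\zeta|)$ in the upper half plane and zero on its boundary. By the Phragmén–Lindelöf principle it is nonpositive. Take $\zeta=i$. ∎
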